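\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\D{{\cal D}}

\begin{document}
\title{Exact forecasts of the wavelet trend of non-stationary financial time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive optimal one day ahead forecast equations for the trend that a discrete wavelet transform extracts from an arbitrary time series. For a filter of length $L$ and any number $J$ of levels, a recurrence with $L-1$ lags is exact on all but one day in $2^J$ and has the minimax error on the remaining day. For the Coiflet trend of the NASDAQ index, its mean error is provably more than 5000 times smaller than that obtained earlier with a genetic algorithm. We determine the attainable fraction of exact days for every embedding dimension, find a conservation law for the amplification of noise, and extend the forecast to thresholded trends. This accuracy comes from the transform, which uses later prices, and we bound what is possible in real time.
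\end{abstract}
\maketitle

A financial index mixes slow drifts with rapid random fluctuations. A common strategy is to remove the fluctuations with a discrete wavelet transform and to model what is left \cite{porecha,ahalpara,bao}. In the spirit of phase space reconstruction \cite{takens}, one looks for a map
\be\label{map}
T_t\approx P[T_{t-1},\dots,T_{t-m}]
\ee
relating the trend on day $t$ to its $m$ previous values. For the four-level Coiflet trend of the NASDAQ composite index, Porecha {\it et al.} \cite{porecha} evolved the equation
\be\label{ga}
T_t\approx T_{t-4}\,T_{t-1}^2/T_{t-3}^2
\ee
with a genetic algorithm. It had a mean error of 0.068 percent over 743 test days, missed the direction 40 times, and also worked for the Bombay index. If $z$ denotes a delay of one day, Eq.~(\ref{ga}) reads $(1-z)^3(1+z)\ln T\approx0$. It is thus a general extrapolation formula, exact when $\ln T$ is quadratic in time.

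Filtering is known to make noise resemble low-dimensional dynamics \cite{rapp}. Decomposing a whole record also passes future information to the forecaster \cite{quilty}, an effect recently measured for several decompositions \cite{stekel}. On the theoretical side, there are approximate predictors for signals with a spectral gap \cite{doku}, and local reconstruction and prediction formulas for shift-invariant spaces \cite{sun,sreya}. Closest to our work is the result of Slock and Papadias that linear prediction of the noiseless output of an oversampled finite filter becomes singular at a finite order \cite{slock}. A wavelet trend is such an output, so the existence of some exact recurrence should be credited to their theory.

Our aim is to solve the forecasting problem of Ref.~\cite{porecha} optimally, for every orthonormal wavelet of finite length and every level. We obtain the recurrences in closed form, with a length that is independent of the level and that no nonlinear map can shorten. To our knowledge this, the exact embedding dimension, the law for the noise gains and the extension to thresholding are new. All statements are derived analytically, and no fit to data is involved.

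{\it The wavelet trend.---} Let $H(z)=\sum_{i=0}^{L-1}h_iz^i$ be a real low-pass filter, with $L$ even, $h_0h_{L-1}\ne0$, $H(1)=\sqrt2$ and
\be\label{qmf}
H(z)H(1/z)+H(-z)H(-1/z)=2 .
\ee
In particular $H(-1)=0$. For $J\ge1$ levels put $M=2^J$, $\Lambda=(L-1)(M-1)$ and
\[
G(z)=\prod_{j=0}^{J-1}H(z^{2^j})=\sum_{s=0}^{\Lambda}g_sz^s,\qquad g_0=h_0^J .
\]
The shifts of $g$ by multiples of $M$ are orthonormal \cite{daub}. Discarding all high-pass coefficients of the prices $x_s$ leaves the trend
\be\label{trend}
T_t=\sum_kg_{t-Mk}\,c_k,\qquad c_k=\sum_sg_{s-Mk}\,x_s .
\ee
A constant series is its own trend. We regard the record as continued beyond its ends, for instance periodically. The trend is generated from $u^{(J)}=c$ by the steps
\be\label{step}
u^{(j-1)}_t=\sum_kh_{t-2k}\,u^{(j)}_k,\qquad T=u^{(0)} .
\ee

The coefficient $c_k$ first affects the trend on day $Mk$, which we call an entry day. Let $\nu(t)$ be the largest $j\le J$ such that $2^j$ divides $t$, so that $\nu(t)=J$ precisely on entry days. ``Almost all series'' will mean all but a Lebesgue null set of the finitely many prices concerned, or equivalently of the $c_k$. Forecasts are assumed to be measurable functions.

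Reference \cite{porecha} uses Coiflets-2, with $L=12$, $J=4$, $M=16$ and $\Lambda=165$. The end coefficients of this filter are $0.016387$ and $-0.000721$ \cite{daub}, so $|h_0|<0.0164$ for either orientation.

{\it Exact forecast equation.---} For a polynomial $A(z)=\sum a_iz^i$, write $(Ay)_t=\sum a_iy_{t-i}$. If $a_0=1$, then $(AT)_t$ is the error of the forecast $-\sum_{i\ge1}a_iT_{t-i}$, and we call $A$ a rule. Define a linear operator $\D$ by
\be\label{D}
(\D A)(z^2)=\tfrac12\left[A(z)H(z)+A(-z)H(-z)\right].
\ee
It maps polynomials of degree less than $L$ to such polynomials, and on them it is the $L\times L$ two-scale matrix $(h_{2i-l})$ of Ref.~\cite{dl}. It multiplies the constant term by $h_0$ and the coefficient of $z^{L-1}$ by $h_{L-1}$.

This matrix is invertible, by the coprimality argument familiar from the local linear independence of scaling functions \cite{meyer}. Indeed, $\D A=0$ means $A(z)H(z)=-A(-z)H(-z)$. By Eq.~(\ref{qmf}) and $h_0\neq0$, the polynomials $H(z)$ and $H(-z)$ have no common zero. Hence $H(-z)$ divides $A$, and by degree $A=\alpha H(-z)$. But then $AH$ is even, so $\D A=0$ forces $\alpha=0$.

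We can therefore define $J+1$ rules, each with at most $L-1$ lags:
\begin{align}
A_j&=(h_0\D^{-1})^j\,[H(-z)/h_0],\quad 0\le j<J,\nonumber\\
A_J&=(h_0\D^{-1})^J\,[1].\label{rules}
\end{align}
Denote the coefficients of $A_j$ by $a^{(j)}_i$. With any reference price $\mu$, our forecast is
\be\label{forecast}
\hat T_t=\mu-\sum_{i=1}^{L-1}a_i^{(\nu(t))}\,(T_{t-i}-\mu).
\ee

(I) {\it For every series, $\hat T_t=T_t$ on all days other than entry days. On entry days,}
\be\label{entry}
T_{Mk}-\hat T_{Mk}=h_0^J\,(c_k-\sqrt M\mu).
\ee

To prove this, subtract $\mu$ from the prices, which reduces the claim to $\mu=0$. By Eq.~(\ref{step}), $(Au^{(j-1)})_t=\sum_k(AH)_{t-2k}u^{(j)}_k$, where $(AH)_n$ is the coefficient of $z^n$ in $AH$. For even $t$ this gives
\be\label{descent}
(Au^{(j-1)})_{2s}=\big((\D A)u^{(j)}\big)_s .
\ee
For odd $t$ and $A=A_0$ it gives zero, because $H(-z)H(z)$ is even. Now let $t=2^js$ with $s$ odd and $j<J$. Applying Eq.~(\ref{descent}) $j$ times, we find
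\[
(A_jT)_t=h_0^j\,(A_0u^{(j)})_s=0 .
\]
For $t=Mk$, applying it $J$ times gives $(A_JT)_t=h_0^Jc_k$. This proves (I).

The error on entry days is optimal. By Eqs.~(\ref{trend}) and (\ref{entry}), knowing the trend before day $Mk$ is equivalent to knowing the $c_l$ with $l<k$. Given these, $T_{Mk}$ is $h_0^Jc_k$ plus a known quantity. The attainable errors are therefore exactly
\be\label{reduce}
h_0^J\,(c_k-\hat c_k),
\ee
where $\hat c_k$ is an arbitrary function of the earlier coefficients.

Consider the series for which $\sum(x_s-\mu)^2\le R^2$ over every $\Lambda+1$ consecutive days. By the Cauchy--Schwarz inequality, the error (\ref{entry}) is at most $|h_0|^JR$. The two series $x_s=\mu\pm Rg_{s-Mk}$ belong to this class and have the same trend before day $Mk$. On that day their trends differ by $2|h_0|^JR$. Thus $|h_0|^JR$ is the minimax error among all forecasts, linear or not, of any memory.

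From 1998 to 2005 the NASDAQ index closed between 1100 and 5100. We may take $\mu=3100$ and $R=2000\sqrt{166}$. In exact arithmetic, Eq.~(\ref{forecast}) then has no error on 15 days out of 16, and an error below
\[
(0.0164)^4\times2000\sqrt{166}<1.87\times10^{-3}
\]
index points on the sixteenth. Any 743 consecutive days contain at most 47 entry days, so the mean absolute error is below $1.2\times10^{-4}$ points. Relative to 1000 points, a level below every closing value, this is $1.2\times10^{-5}$ percent, against 0.068 percent for Eq.~(\ref{ga}). The direction is predicted correctly whenever the trend moves by more than $0.002$ points.

The rules are especially simple for the length-4 Daubechies filter used in Ref.~\cite{ahalpara}. Here $H=h_0(1+z)^2(1-\beta z)$ with $\beta=2-\sqrt3$, and Eq.~(\ref{D}) sends $(1-z)^2(1+bz)$ to $h_0(1-z)^2(1-\beta bz)$. Hence, for $j<J$,
\[
A_j=(1-z)^2\left[1+(-1)^j(2+\sqrt3)^{j-1}z\right].
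\]

{\it Embedding dimension.---} Equation (\ref{forecast}) consults the calendar through $\nu(t)$, whereas the map (\ref{map}) is the same on all days. We now find how well such a map can do.

We first show that any $L-1$ consecutive trend values are free, in the sense that no linear relation among them holds for all $c$. Suppose that $(AT)_t=0$ for all $c$, with $A\ne0$ of degree at most $L-2$. If $t$ is even, Eq.~(\ref{descent}) gives a relation for $u^{(1)}$ with the polynomial $\D A$. This is nonzero and again of degree at most $L-2$. If $t$ is odd, write the relation as $((zA)T)_{t+1}=0$. The polynomial $\D(zA)$ is nonzero, has degree at most $L-1$ and has no constant term. Dividing it by $z$ again gives a relation of the same kind for $u^{(1)}$. After $J$ steps we reach a nontrivial relation among the $c_k$, which is impossible.

For $m<L-1$, the $m+1$ values in Eq.~(\ref{map}) are therefore free, while the graph of $P$ has measure zero. So {\it with fewer than $L-1$ lags, every forecast is wrong on every day for almost all series}, even if it consults the calendar. The length of Eq.~(\ref{forecast}) is thus minimal.

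For the rest of this section assume $|h_0|\ne|h_{L-1}|$, as holds for both filters above. The coefficient of $z^{L-1}$ in $A_j$, $j<J$, is $-(h_0/h_{L-1})^{j-1}$, so these rules are distinct. It follows that for $i<J$ and almost all series,
\be\label{test}
(A_iT)_t=0\quad\hbox{if and only if}\quad\nu(t)=i .
\ee
Indeed, if $\nu(t)=j<J$ and $j\neq i$, the left side equals $((A_i-A_j)T)_t$, a nontrivial combination of $L-1$ free values. On an entry day it contains the new term $h_0^Jc_k$.

(II) {\it Let $m=L-1+q$ with $q\ge0$, and let $\lambda$ be the least integer $\lambda\ge0$ with $q<2^\lambda$. The largest fraction of days on which a single map $P$ can be exact for almost all series is}
\be\label{stair}
1-2^{-\min(J,\lambda+1)} .
\ee

To attain this fraction, put $n=\min(\lambda,J-1)$. The residuals $(A_iT)_{t-2^i}$, $0\le i<n$, can be computed from the $m$ inputs, since $2^i\le q$. Let $P$ use the rule $A_i$ for the first $i$ whose residual is nonzero, and $A_n$ if there is none. Suppose $\nu(t)=j\le n$. Then $\nu(t-2^i)=i$ for $i<j$, whereas $\nu(t-2^j)>j$. By Eq.~(\ref{test}), $P$ selects $A_j$ and is exact. Such days form a fraction $1-2^{-n-1}$, which is Eq.~(\ref{stair}).

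Conversely, no map is exact on entry days, by Eq.~(\ref{reduce}). This settles the case $\lambda+1\ge J$. Otherwise, consider the days $t$ divisible by $2^\lambda$. For all of them $\nu(t-i)=\nu(i)<J$ when $1\le i\le q$. Their input vectors are therefore generated from the first $L-1$ entries, which are free, by one and the same linear map.

If $P$ were exact on two such days with different values $j,j'<J$ of $\nu$, then $A_j$ and $A_{j'}$ would give equal forecasts on almost all of these vectors. This is impossible, since the last $L-1$ entries are also free and $A_j\ne A_{j'}$. So $P$ is exact for at most one value of $\nu$ among these days, and the most frequent value is $\nu=\lambda$. The total fraction is at most $1-2^{-\lambda}+2^{-\lambda-1}$, which proves (II).

For the Coiflet trend, the best fractions are
\begin{center}
\begin{tabular}{c|ccccc}
$m$&$\le10$&11&12&13, 14&$\ge15$\\ \hline
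exact days&0&1/2&3/4&7/8&15/16
\end{tabular}
\end{center}
The dimension $m=4$ found from false nearest neighbors in Ref.~\cite{porecha} can thus only be approximate.

With a few more lags, a single analytic expression reproduces Eq.~(\ref{forecast}) on all days. Let $F_j$ be the right side of Eq.~(\ref{forecast}) with $\nu(t)$ replaced by $j$. Put $\rho_j=(A_jT)_{t-M}$ for $j<J$ and $\rho_J=(A_{J-1}T)_{t-M/2}$. By Eq.~(\ref{test}), for almost all series exactly one $\rho_j$ vanishes, namely the one with $j=\nu(t)$. Hence
\be\label{rational}
P=\frac{\sum_{j=0}^JF_j\prod_{i\ne j}\rho_i}{\sum_{j=0}^J\prod_{i\ne j}\rho_i}=\hat T_t .
\ee
Like Eq.~(\ref{ga}), this map uses only past trend values, constants and the four arithmetic operations. It has $m=M+L-1$, which is 27 for the Coiflet trend.

{\it Comparison with fixed linear filters.---} The linearization of Eq.~(\ref{ga}), like any autoregressive forecast, applies one rule on all days. Let us see what this restriction costs. Suppose that the prices have stationary increments of zero mean, and that $\Delta c_k=c_k-c_{k-1}$ has a spectral density $f$. Let $\la\cdot\ra$ be the average over the unit circle, and assume $\kappa^2=\exp\la\ln f\ra>0$.

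The Kolmogorov--Szeg\H{o} formula states that $\kappa$ is the root mean square error of the best linear forecast of $\Delta c_k$ from its past \cite{gs}. Using that forecast in Eq.~(\ref{reduce}), we obtain a root mean square error over all days of $|h_0|^J\kappa/\sqrt M$.

(III) {\it Every fixed rule of finite length that reproduces constants has a root mean square error of at least $\eta^J\kappa/\sqrt M$, where $\eta=\exp\la\ln|H|\ra$.}

Such a rule has $A(1)=0$, and $G$ is divisible by $(1-z^M)/(1-z)$. So $S=AG/(1-z^M)$ is a polynomial, and $(AT)_t=\sum_kS_{t-Mk}\Delta c_k$. The mean square of this error, averaged over $M$ consecutive days, is
\[
\frac1M\la|S(z)|^2f(z^M)\ra\ge\frac{\kappa^2}{M}\exp\la\ln|S|^2\ra
\]
by Jensen's inequality. Finally $\la\ln|A|\ra\ge\ln|a_0|=0$, $\la\ln|1-z^M|\ra=0$ and $\la\ln|G|\ra=J\ln\eta$, which proves (III).

For Coiflets-2, $H=(1+z)^4Q$. To four decimals, the coefficients of $Q$ are $0.0164$, $-0.1070$, $0.2624$, $-0.0868$, $-0.0026$, $0.0057$, $0.0011$ and $-0.0007$; reversing the filter does not change $\eta$. Factor out the third term and call the remaining factor $1+U$. On the circle, $\la U\ra=0$, $|U|<0.85$ and $\la|U|^2\ra<0.29$. Expanding the logarithm gives
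\[
\la\ln|1+U|\ra\ge-0.29\sum_{n\ge2}\frac{0.85^{n-2}}{n}>-0.43 .
\]
Thus $\eta>0.262\,e^{-0.43}>0.17$ and $(\eta/|h_0|)^4>10^4$. For this wavelet, the periodic forecast beats all fixed rules of this kind by more than four orders of magnitude.

{\it Sensitivity to noise.---} Suppose that the trend values carry uncorrelated errors of variance $\epsilon^2$, for instance from rounding. The residual of an exact rule then has standard deviation $\epsilon\|A\|$, where $\|A\|^2=\sum a_i^2$. The short rules (\ref{rules}) need not minimize this gain. For a day $t$ that is not an entry day, let $\gamma_t$ be the least $\|A\|$ among all exact rules of finite length.

(IV) {\it The least gains are attained with at most $\Lambda$ lags, and they obey}
\be\label{gain}
\gamma_1\gamma_2\cdots\gamma_{M-1}=|h_0|^{-J}.
\ee

The derivation follows the idea of the determinant formula of multivariate prediction theory \cite{wm}. Let $v_s$ be the column vector $(g_{s-Mk})_k$, and let $\Gamma_t=\sum_{s\le t}v_sv_s^{\top}$, indexed by $k\le t/M$. By orthonormality, $\Gamma_t$ is the identity outside the finite block $Mk\le t<Mk+\Lambda$. It is positive definite, because a combination of shifts of $g$ with lowest index $k$ is nonzero on day $Mk$. Its determinant $D_t$ is therefore well defined and positive, and $D_{t+M}=D_t$.

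If $t$ is not an entry day, a rule is exact when $\sum_{i\ge1}a_iv_{t-i}=-v_t$. The solution of least norm is
\[
a_i=-v_{t-i}^{\top}\Gamma_{t-1}^{-1}v_t ,
\]
which vanishes for $i>\Lambda$. Since $\Gamma_t=\Gamma_{t-1}+v_tv_t^{\top}$, we get
\[
\gamma_t^2=1+v_t^{\top}\Gamma_{t-1}^{-1}v_t=D_t/D_{t-1}.
\]
On an entry day the matrix acquires a new row and column. The new diagonal entry is $g_0^2$, and its Schur complement is $\Gamma_{t-1}$. Hence $D_t=g_0^2D_{t-1}$. Multiplying the ratios over one period gives Eq.~(\ref{gain}).

The factor that suppresses the error on entry days thus reappears as noise amplification, shared among the other days. For $h_0=0.016387$, the geometric mean of the fifteen gains is only 3.0. Since each gain is at least one, none exceeds $1.4\times10^7$. The identity does not bound the gain on the entry day itself.

{\it Thresholded trends.---} In practice the largest high-pass coefficients are often retained, as in the method of Donoho and Johnstone \cite{dj}. The trend is then a nonlinear function of the prices. Equation (\ref{step}) acquires the term $\sum_kw_{t-2k}d^{(j)}_k$, where $d^{(j)}_k$ are the retained coefficients and $\sum w_iz^i=W(z)=z^{L-1}H(-1/z)$. A wavelet of level $j$ lasts about $(L-1)2^j$ days, yet it disturbs very few forecasts.

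(V) {\it Suppose that $K$ high-pass coefficients are retained, with unknown levels, positions and amplitudes. Then (I) remains true on all but $(L+1)K$ days at most. In $N$ consecutive days, the number of nonzero errors of Eq.~(\ref{forecast}) is at most}
\be\label{count}
\lceil N/M\rceil+(L+1)K .
\ee

By linearity it suffices to follow one coefficient $d^{(i)}_k=1$. It contributes $u^{(i-1)}_s=w_{s-2k}$, and the finer levels follow from Eq.~(\ref{step}). There are three cases.

If $\nu(t)<i-1$, the proof of (I) applies unchanged and the contribution to the error is zero.

If $\nu(t)=i-1$, write $t=2^{i-1}s$ with $s$ odd. By Eq.~(\ref{descent}), the contribution is proportional to the coefficient of $z^{s-2k}$ in $H(-z)W(z)$. By Eq.~(\ref{qmf}), the odd part of this product is $z^{L-1}$. So only the day with $s=2k+L-1$ is affected.

If $\nu(t)\ge i$, write $t=2^is$. The contribution is the coefficient of $z^{2(s-k)}$ in $(\D^{i-1}A_{\nu(t)})W$, a polynomial of degree at most $2L-2$. So only the $L$ days with $0\le s-k\le L-1$ can be affected. This proves (V).

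The errors on the affected days need not be small. Their number, however, has the optimal order. Take all the scaling functions and retained wavelets that lie within the $N$ days, and vary their amplitudes. The dimension of their span, restricted to the first $n$ days, rises from zero to the number of these functions in steps of at most one. At each rise the new trend value is free given the past, so any forecast fails for almost all amplitudes. The bound (\ref{count}) is therefore optimal up to the factor $L+1$ and end effects, even for a forecaster who knows the positions.

{\it Forecasts in real time.---} Result (I) holds for pure noise as well as for an index, so it is no evidence of deterministic market dynamics. In fact, Eq.~(\ref{entry}) shows that the trend up to day $Mk$ reveals $c_k$, a weighted sum of prices extending $\Lambda$ days into the future. Real-time estimates of two-sided trends are known to be much less reliable than final ones \cite{orph,stekel}. For wavelets, the following bound makes this precise.

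(VI) {\it Let the prices form a martingale whose daily changes $\xi_s$ have variance $\sigma^2$. Every forecast of $T_t$ from prices up to day $t-1$ has a mean square error, averaged over $M$ consecutive days, of at least}
\be\label{real}
\sigma^2\,\frac{(M+1)(M+2)(M+3)}{24M^2}.
\ee

Write $T_t=\sum_sp(t,s)x_s$ with $p(t,s)=\sum_kg_{t-Mk}g_{s-Mk}$. The best forecast is the conditional mean, obtained by continuing the record with its last price. Its error is $\sum_{i\ge0}b_i(t)\xi_{t+i}$, where $b_i(t)=\sum_{s\ge t+i}p(t,s)$. The mean square error is thus $\sigma^2\sum_ib_i(t)^2$.

The average of $p(t,t+n)$ over a period is $\bar p_n=M^{-1}\sum_sg_sg_{s+n}$. This sequence is even, sums to one, and satisfies $|\bar p_n|\le\bar p_0=1/M$. The period averages of the $b_i$ therefore obey
\[
\bar b_0=\frac{M+1}{2M},\qquad\bar b_i\ge\frac{M+1-2i}{2M}.
\]
The average of $b_i^2$ is at least $\bar b_i^2$. Summing over $0\le i\le M/2$ gives Eq.~(\ref{real}).

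For four levels, the root mean square error in real time is consequently at least $0.97\sigma$, whatever the wavelet. With daily changes of about one percent, this is more than ten times the error quoted for Eq.~(\ref{ga}).

To conclude, the wavelet trend of any series can be forecast from its own past by an explicit equation that needs no training. The equation has the largest possible fraction of exact days, the least possible memory, and the minimax error on the other days. For the Coiflet trend of the NASDAQ index, eleven lags suffice to improve on the genetic algorithm by a factor of more than 5000. Equations (\ref{forecast}) and (\ref{real}) also provide benchmarks for other methods. A forecast of a precomputed wavelet trend should be compared with the first, and a claim of real predictive power with the second.

Two questions remain open. One is the best constant multiplying $K$ in Eq.~(\ref{count}) for forecasts that adapt to their past errors. The other is how the product in Eq.~(\ref{gain}) is distributed over the individual days as the number of levels grows.

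\end{document}
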